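\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\GG}{G_{\Gamma}}
\newcommand{\tGG}{G_{\tilde\Gamma}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Partial conjugations of a graph product with no SIL: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Charney, Ruane, Stambaugh and Vijayan proved that the partial conjugations of a graph product of cyclic groups generate another such graph product whenever the defining graph has no separating intersection of links (SIL). We give a short proof, valid for arbitrary abelian vertex groups. Any relation among the partial conjugations gives an element of the candidate graph product that commutes with lifts of the inner automorphisms, and a fixed point argument in a tree shows that such an element is trivial.
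\end{abstract}

\maketitle

\section{Introduction}

A graph product $\GG$ is assembled from groups $G_v$, one for each vertex of a finite graph $\G$, by requiring only that the groups at the two ends of each edge commute. Free products and direct products are the extreme cases. Vertex groups of order two give the right-angled Coxeter groups, and infinite cyclic vertex groups give the right-angled Artin groups.

If $C$ is a component of the complement of the star of $v$, then conjugating the vertex groups of $C$ by an element of $G_v$ defines an automorphism of $\GG$, called a \emph{partial conjugation}. These are among the generators of $\Aut(\GG)$ found by Servatius \cite{Se} and Laurence \cite{La} for right-angled Artin groups. For finitely generated abelian vertex groups, the subgroup $\Aut^{pc}(\GG)$ that they generate was studied by Gutierrez, Piggott and Ruane \cite{GPR}. They showed that much of its structure depends on whether $\G$ has a \emph{separating intersection of links}, or SIL (Definition \ref{SIL}).

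Charney, Ruane, Stambaugh and Vijayan \cite[Theorem 3.6]{CRSV} proved that if the vertex groups are cyclic and $\G$ has no SIL, then $\Aut^{pc}(\GG)$ is the graph product over an explicit graph $\tG$. To show that the natural map $\phi:\tGG\to\Aut^{pc}(\GG)$ is injective, they identify the inner automorphism group using the center of $\GG$, lift it to a normal subgroup of $\tGG$, and prove that the quotient is abelian. They embed this quotient in the outer automorphism group by means of a criterion, stated without proof, for an ordered product of partial conjugations to be inner. The five lemma completes the argument, and disconnected graphs are treated separately.

The later proofs known to us concern special vertex groups. For right-angled Coxeter groups, Cunningham, Eisenberg, Piggott and Ruane \cite{CEPR} combine a semidirect product decomposition from \cite{GPR} with a theorem on extensions by commuting partial conjugations. For right-angled Artin groups, the result can be read from the presentation of Toinet \cite{To} and Koban--Piggott \cite{KP}, as noted by Day and Wade \cite{DW}. That presentation rests on Day's work on peak reduction \cite{Day}. A generalization in the Artin case is given in \cite{AMP}.

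We give a shorter proof of the full result (Theorem \ref{main}). From \cite{CRSV} we keep the graph $\tG$, the elements $p_a\in\tGG$ that lift the inner automorphisms, and the formula for conjugating them, which we reprove as Lemma \ref{equiv}. That formula shows that $\ker\phi$ commutes with every $p_a$. The new step is to observe that only the identity does so (Lemma \ref{central}). This one observation replaces the computation of the center, the quotient groups, the criterion for being inner, the five lemma and the disconnected case. The only outside fact we use is that an amalgamated product acts on a tree.

The argument applies directly to all abelian vertex groups. It uses the no SIL hypothesis only to see that $\phi$ is well defined, so it also shows that $\tGG$ is a quotient of $\Aut^{pc}(\GG)$ for every graph $\G$ (Corollary \ref{any}). In the last section we recall the geometric consequences of the theorem.

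\section{Graph products and associated trees}

We fix notation and prove one standard fact about centralizers. A set of vertices of a graph is identified with the full subgraph that it spans. The \emph{link} $\lk(v)$ is the set of neighbors of $v$, and the \emph{star} is $\st(v)=\lk(v)\cup\{v\}$.

\begin{definition}
Suppose each vertex $v$ of a finite simplicial graph $\G$ carries a nontrivial group $G_v$. The \emph{graph product} $\GG$ is the free product of the $G_v$ modulo the relations $ab=ba$ for $a\in G_v$, $b\in G_w$ and $w\in\lk(v)$.
\end{definition}

For $T\subseteq\G$, write $G_T$ for the graph product over $T$, so that $G_\emptyset=1$. Killing the vertex groups outside $T$ gives a left inverse to the natural map $G_T\to\GG$. Thus $G_T$ is a subgroup of $\GG$ and is the image of a retraction $\rho_T$. Since $\rho_S\rho_T=\rho_{S\cap T}$, we have
\begin{equation}\label{meet}
G_S\cap G_T=G_{S\cap T}.
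\end{equation}
Comparing presentations gives, for each vertex $r$, the familiar decompositions (see \cite{Gr})
\[
\GG=G_{\st(r)}*_{G_{\lk(r)}}G_{\G\sm\{r\}},\qquad G_{\st(r)}=G_r\times G_{\lk(r)}.
\]
Recall that an amalgam $A*_HB$ acts by left multiplication on a tree whose vertices are the cosets $gA$ and $gB$, with an edge $gH$ joining $gA$ to $gB$ \cite[I.4.1, Theorem 7]{Trees}.

\begin{lemma}\label{tree}
If $x\in G_{\st(r)}$ and $x\notin G_{\lk(r)}$, then every element commuting with $x$ lies in $G_{\st(r)}$.
\end{lemma}

\begin{proof}
Put $A=G_{\st(r)}$ and $H=G_{\lk(r)}$. Since $H$ is normal in $A$, every edge of the tree at the vertex $A$ has stabilizer $H$. So $x$ fixes the vertex $A$ but no edge at $A$, and therefore no other vertex. If $z$ commutes with $x$, then $x$ fixes $zA$, so $zA=A$.
\end{proof}

\section{Partial conjugations and separating intersections of links}

\emph{From now on the vertex groups are abelian.} Throughout, $v$ and $w$ are vertices of $\G$, possibly equal, and $a\in G_v$, $b\in G_w$. The letters $C$ and $D$ denote components of $\G\sm\st(v)$ and $\G\sm\st(w)$ respectively.

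The \emph{partial conjugation} $\pi_{b,D}$ sends $x\in G_u$ to $bxb^{-1}$ if $u\in D$, and to $x$ otherwise. It respects the relations of $\GG$ because every neighbor of a vertex of $D$ lies in $D\cup\lk(w)$. As $G_w$ is abelian, $b\mapsto\pi_{b,D}$ is a homomorphism $G_w\to\Aut(\GG)$. The partial conjugations generate the group $\Aut^{pc}(\GG)$. (For cyclic vertex groups it is enough to let $b$ be a generator of $G_w$, as is done in \cite{CRSV}.) Since $b$ is central in $G_{\st(w)}$, the inner automorphism $\iota_b:x\mapsto bxb^{-1}$ factors as
\begin{equation}\label{inner}
\iota_b=\prod_D\pi_{b,D}.
\end{equation}

\begin{definition}[\cite{GPR}]\label{SIL}
The graph $\G$ has a \emph{separating intersection of links (SIL)} if there are distinct nonadjacent vertices $v,w$ such that some component of $\G\sm(\lk(v)\cap\lk(w))$ misses both $v$ and $w$.
\end{definition}

The first lemma supplies the commuting relations. The statement is known \cite[Lemma 3.4]{CRSV}, and the connection between SILs and overlapping components goes back to \cite{GPR}. Using \eqref{inner}, we need to compute in only one case.

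\begin{lemma}\label{commute}
Suppose $\G$ has no SIL. If $w\notin C$ or $v\notin D$, then $\pi_{a,C}$ and $\pi_{b,D}$ commute.
\end{lemma}

\begin{proof}
By symmetry we may assume $w\notin C$, so that $\pi_{a,C}$ fixes $b$.

\emph{Case 1: $v\notin D$.} Then $\pi_{b,D}$ fixes $a$. Hence the two composites agree on $G_u$ for $u\notin C\cap D$, while for $u\in C\cap D$ they conjugate $G_u$ by $ba$ and by $ab$. If $v$ and $w$ are equal or adjacent, then $ab=ba$ and we are done. Otherwise we show that $C\cap D$ is empty. Since $w$ lies in a component of $\G\sm\st(v)$ other than $C$, we have $C\cap\lk(w)=\emptyset$. Likewise $D\cap\lk(v)=\emptyset$. So every neighbor of a vertex of $C\cap D$ lies in
\[
(C\cup\lk(v))\cap(D\cup\lk(w))=(C\cap D)\cup(\lk(v)\cap\lk(w)).
\]
Thus $C\cap D$ is a union of components of $\G\sm(\lk(v)\cap\lk(w))$. It misses $v$ and $w$, and there is no SIL, so it is empty.

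\emph{Case 2: $v\in D$.} Because $\pi_{a,C}$ fixes $b$, it commutes with $\iota_b$. By Case 1 it commutes with every factor of \eqref{inner} other than $\pi_{b,D}$. Hence it commutes with that factor too.
\end{proof}

Following \cite{CRSV}, let $\tG$ be the graph whose vertices are the pairs $(v,C)$, with distinct vertices $(v,C)$ and $(w,D)$ adjacent exactly when $w\notin C$ or $v\notin D$. Label $(v,C)$ by a copy $\{p_{a,C}\mid a\in G_v\}$ of $G_v$. Thus $\tGG$ is the free product of these copies modulo the relations
\begin{equation}\label{rel}
p_{a,C}\,p_{b,D}=p_{b,D}\,p_{a,C}\qquad\text{if $w\notin C$ or $v\notin D$.}
\end{equation}
Imitating \eqref{inner}, set $p_a=\prod_Cp_{a,C}$, an empty product being $1$. When $v$ and $w$ are equal or adjacent, \eqref{rel} applies to all $C$ and $D$. So the order of the factors is irrelevant, and $a\mapsto p_a$ defines a homomorphism
\[
f:\GG\to\tGG .
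\]
The next two lemmas hold for every graph $\G$. The first is the formula in the proof of \cite[Lemma 3.5]{CRSV}.

\begin{lemma}\label{equiv}
For all $g\in\GG$ we have $f(\pi_{b,D}(g))=p_{b,D}\,f(g)\,p_{b,D}^{-1}$.
\end{lemma}

\begin{proof}
It suffices to take $g=a\in G_v$. If $v\notin D$, then $p_{b,D}$ commutes with $p_a$ by \eqref{rel}, and both sides equal $p_a$. If $v\in D$, the left side is $p_bp_ap_b^{-1}$. This equals the right side because, by the first case, all factors of $p_b$ other than $p_{b,D}$ commute with $p_a$.
\end{proof}

\begin{lemma}\label{central}
The centralizer of $f(\GG)$ in $\tGG$ is trivial.
\end{lemma}

\begin{proof}
Let $z$ centralize $f(\GG)$. Given a vertex $r=(v,C)$ of $\tG$, choose $a\neq1$ in $G_v$. Then $p_a$ lies in the subgroup $G_{\st(r)}=G_r\times G_{\lk(r)}$ of $\tGG$, and its first coordinate $p_{a,C}$ is nontrivial. Lemma \ref{tree}, applied to $\tG$, gives $z\in G_{\st(r)}$. By \eqref{meet}, $z\in G_T$, where $T$ is the intersection of all the stars of $\tG$.

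It remains to see that $T$ is empty. Given a vertex $(w,D)$, pick $v\in D$. Then $w\notin\st(v)$, so $w$ lies in some component $C$ of $\G\sm\st(v)$, and $(w,D)$ is not in the star of $(v,C)$.
\end{proof}

We can now prove the main theorem. It contains both \cite[Theorem 3.6]{CRSV} and its version for finitely generated abelian groups, \cite[Theorem 3.7]{CRSV}.

\begin{theorem}\label{main}
If $\G$ has no SIL and the vertex groups are abelian, then $p_{a,C}\mapsto\pi_{a,C}$ defines an isomorphism $\phi:\tGG\to\Aut^{pc}(\GG)$. In particular, when the $G_v$ are cyclic, $\Aut^{pc}(\GG)$ is a graph product of cyclic groups, the group at $(v,C)$ having the same order as $G_v$.
\end{theorem}

\begin{proof}
By Lemma \ref{commute} the partial conjugations satisfy the relations \eqref{rel}, so $\phi$ is a well-defined homomorphism. It is onto by the definition of $\Aut^{pc}(\GG)$. Applying Lemma \ref{equiv} one generator at a time, we get
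\[
f\bigl(\phi(z)(g)\bigr)=z\,f(g)\,z^{-1}\qquad\text{for all $z\in\tGG$ and $g\in\GG$.}
\]
So if $\phi(z)$ is the identity, then $z$ centralizes $f(\GG)$, and $z=1$ by Lemma \ref{central}.
\end{proof}

The same reasoning gives a map in the opposite direction with no hypothesis on $\G$. For right-angled Artin groups this can also be seen from the presentation in \cite{To, KP}.

\begin{corollary}\label{any}
For every $\G$, the assignment $\pi_{a,C}\mapsto p_{a,C}$ extends to a surjective homomorphism $\psi:\Aut^{pc}(\GG)\to\tGG$. It is injective if and only if $\G$ has no SIL.
\end{corollary}

\begin{proof}
If a word in the $\pi_{a,C}$ is the identity, then the same word in the $p_{a,C}$ centralizes $f(\GG)$ by Lemma \ref{equiv}, and so is trivial by Lemma \ref{central}. Hence $\psi$ is well defined, and it is clearly onto. If there is no SIL, it is the inverse of $\phi$.

Suppose $v,w$ and a component $R$ of $\G\sm(\lk(v)\cap\lk(w))$ form a SIL. Then $R$ misses $\st(v)$ and $\st(w)$, so it is a component of the complement of each. Choose $u\in R$ and nontrivial $a\in G_v$, $b\in G_w$, $x\in G_u$. The two composites of $\pi_{a,R}$ and $\pi_{b,R}$ send $x$ to $bax(ba)^{-1}$ and $abx(ab)^{-1}$, which differ in $G_{\{u,v,w\}}=G_u*G_v*G_w$. But $p_{a,R}$ and $p_{b,R}$ commute, so $\psi$ is not injective.
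\end{proof}

\section{Geometric implications}

A group is called CAT(0) if it has a proper, cocompact, isometric action on a CAT(0) space. The geometric applications in \cite[Section 4]{CRSV} follow from Theorem \ref{main} just as they do there. We recall the basic one.

\begin{corollary}[\cite{CRSV}]
Suppose $\G$ has no SIL, and the vertex groups are either all finite cyclic or all infinite cyclic. Then $\Aut^{pc}(\GG)$ is a CAT(0) group. In the finite case, $\Aut(\GG)$ is virtually CAT(0).
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $\Aut^{pc}(\GG)$ is either a graph product of finite groups or a right-angled Artin group. In the first case it has the required action on a right-angled building \cite{Da}, and it has finite index in $\Aut(\GG)$ by \cite{GPR}. In the second case it has the required action on the universal cover of its Salvetti complex \cite{Ch}.
\end{proof}

\end{document}
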